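\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Stability of Infinite Systems of Coupled Oscillators Via an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an infinite network of phase oscillators, the linearization about a phase-locked solution often has no spectral gap. Bramburger proved that small summable perturbations still decay algebraically when the graph of the linearization has a Poincar\'e inequality and volume growth of order $d\geq 2$. His argument rests on the parabolic Harnack inequality and the H\"older continuity of the heat kernel. We give a short, self-contained proof that needs neither. The point is that the total effect of the nonlinearity after any given time is bounded by the squared $\ell^2$ norm of the perturbation at that time. The proof places no restriction on $d$, so it also settles the case of one-dimensional chains, which the original work left open.
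\end{abstract}

\section{Introduction}\label{sec:Introduction}

Populations of neurons, like many other biological and chemical systems, can settle into a common rhythm. When the interactions are weak, each member of the population is described by a single phase, and one is led to models of Kuramoto type \cite{Kuramoto},
\begin{equation}\label{Phase}
	\dot\theta_v=\omega_v+\sum_{v'\in N(v)}H(\theta_{v'}-\theta_v),\qquad v\in V.
\end{equation}
In what follows $V$ is countably infinite, the frequencies $\omega_v$ are real, and the sets $N(v)\subseteq V\setminus\{v\}$ are finite, with $v'\in N(v)$ exactly when $v\in N(v')$. The coupling function $H:\mathbb{R}\to\mathbb{R}$ is $2\pi$-periodic and has a bounded second derivative. A solution is \emph{phase-locked} if all of its phases advance at the same constant speed, and the question is whether such a solution recovers from a small disturbance.

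For finitely many oscillators, Ermentrout \cite{Ermentrout} gave a stability criterion in terms of the graph of the linearization. The infinite case was treated by Bramburger \cite[Theorem 4.5]{Bramburger}. Under geometric hypotheses saying that this graph has dimension $d\geq2$, he showed that a perturbation which is small in $\ell^1$ stays bounded in $\ell^1$, decays like $t^{-d/4}$ in $\ell^2$, and decays like $t^{-d/2}$ in $\ell^\infty$. He later studied related questions for directed graphs \cite{Directed} and for Lambda-Omega lattices \cite{LambdaOmega}.

The argument of \cite{Bramburger}, which is the only earlier proof known to us, bounds the nonlinearity at each instant by a time-integrable function. This calls for a decay rate for the discrete gradient of the solution. That rate is taken from Delmotte's parabolic Harnack inequality \cite{Delmotte} and the resulting H\"older estimate for the heat kernel \cite{Gyrya}. It is then carried through convolution estimates and a sequence of contraction mappings.

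Our purpose is to show that no such rate is needed. The $\ell^1$ norm of the nonlinearity is bounded by a multiple of the Dirichlet energy of the perturbation $\psi$, and the Dirichlet energy is what $\|\psi\|_2^2$ dissipates. Integrability in time is therefore automatic. If $P_t$ denotes the linearized flow, one finds
\begin{equation}\label{Key}
	\|\psi(t)-P_{t-s}\psi(s)\|_1\leq K\|\psi(s)\|_2^2,\qquad 0\leq s\leq t.
\end{equation}
The choice $s=0$ gives the $\ell^1$ bound, a scalar differential inequality then gives the $\ell^2$ bound, and the choice $s=t/2$ gives the $\ell^\infty$ bound. The geometry is handled by one double-counting lemma. No result on heat kernels is quoted, and the only outside input is the basic theory of Lipschitz differential equations in a Banach space.

The ingredients have a long history. The differential inequality and the duality step in Section~\ref{subsec:Decay} are Nash's \cite{Nash}; see \cite{CKS} for general symmetric Markov semigroups. Lemma~\ref{lem:Pairs} is a version of the pseudo-Poincar\'e inequality of Saloff-Coste \cite{SaloffCoste} and Coulhon and Saloff-Coste \cite{CSC}, and its use to obtain Nash's inequality follows those works. Combining an energy inequality with an $L^1$ bound is a familiar way to prove decay for viscous conservation laws \cite{Schonbek,EZ} and for nonlocal diffusion \cite{IgnatRossi,CanizoMolino}. From \cite{Bramburger} we keep the setting, the quadratic bound on the nonlinearity and the use of variation of constants. What we add is the observation that (\ref{Key}) links these pieces, although the perturbation equation need not conserve mass or obey a maximum principle.

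Section~\ref{sec:Perturbation} sets up the perturbation equation, and Section~\ref{sec:Graphs} proves the two lemmas on graphs that we need. The theorem is stated in Section~\ref{sec:Stability} and proved in Section~\ref{sec:Proof}. Section~\ref{sec:Applications} applies it to chains, and Section~\ref{sec:Discussion} comments on the hypotheses.

\section{The Perturbation Equation}\label{sec:Perturbation}

Fix a phase-locked solution $\theta_v(t)=\Omega t+\bar\theta_v$ of (\ref{Phase}), and write $a_{vv'}=\bar\theta_{v'}-\bar\theta_v$. Then $\Omega t+\bar\theta_v+\psi_v(t)$ solves (\ref{Phase}) precisely when
\begin{equation}\label{Perturbation}
	\dot\psi=\F(\psi),\qquad \F(\psi)_v:=\sum_{v'\in N(v)}\big[H(a_{vv'}+\psi_{v'}-\psi_v)-H(a_{vv'})\big].
\end{equation}
We work in the real spaces $\ell^p=\ell^p(V)$ with counting measure, so that $\|f\|_\infty\leq\|f\|_2\leq\|f\|_1$. The inner product of $\ell^2$ is $\langle\cdot,\cdot\rangle$, and $\one_v$ is the indicator of the vertex $v$.

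Suppose that each $N(v)$ has at most $D$ elements, as we shall assume in Hypothesis~\ref{hyp:Degree}. Then $\F(0)=0$, and $\F$ is globally Lipschitz on both $\ell^1$ and $\ell^\infty$, with constant $2D\sup|H'|$. By the Picard--Lindel\"of theorem, every $\psi_0\in\ell^1$ is the initial value of a global solution $\psi\in C^1([0,\infty);\ell^1)$. This solution is unique even among coordinatewise solutions. Indeed, any such solution has $|\dot\psi_v|\leq 2D\sup|H|$, so it stays in $\ell^\infty$, where Gronwall's inequality applies. Only the decay of $\psi$ is at issue.

\section{Weighted Graphs}\label{sec:Graphs}

\subsection{Definitions}

Let $w:V\times V\to[0,\infty)$ be symmetric and zero on the diagonal, and suppose that $m(v):=\sum_{v'}w(v,v')\leq M$ for all $v$. Joining $v$ to $v'$ when $w(v,v')>0$ gives a weighted graph $G$, which we take to be connected. Its Laplacian and Dirichlet energy are
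\[
	(Lf)_v=\sum_{v'}w(v,v')(f_{v'}-f_v),\qquad
	\E(f)=\frac12\sum_{v,v'}w(v,v')(f_v-f_{v'})^2 .
\]
All double sums run over ordered pairs. The symmetry of $w$ gives $\langle f,Lf\rangle=-\E(f)$ for $f\in\ell^1$.

The matrix $L+MI$ is symmetric, its entries are nonnegative, and each of its columns sums to $M$. It therefore has norm $M$ on $\ell^1$. Hence $P_t:=e^{tL}=e^{-Mt}e^{t(L+MI)}$ is a symmetric matrix with
\begin{equation}\label{Contraction}
	\|P_tf\|_1\leq\|f\|_1,\qquad t\geq0 .
\end{equation}

Let $\rho(v,v')$ be the least number of edges in a path from $v$ to $v'$, and let $B(z,r)=\{v:\rho(z,v)\leq r\}$. For a finite set $B$ we write $|B|$ for its cardinality and $f_B$ for the arithmetic mean of $f$ over $B$.

\begin{defn}
	The graph $G$ has \textbf{volume growth of order $d>0$} if there are constants $0<c_1\leq1$ and $c_2>0$ with
	\begin{equation}\label{VG}
		c_1r^d\leq|B(z,r)|\leq c_2r^d
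	\end{equation}
	for all $z\in V$ and $r\geq1$. It has a \textbf{Poincar\'e inequality} if there is a constant $c_3>0$ with
	\begin{equation}\label{PI}
		\sum_{v\in B(z,r)}(f_v-f_{B(z,r)})^2\leq c_3r^2\sum_{v,v'\in B(z,2r)}w(v,v')(f_v-f_{v'})^2
	\end{equation}
	for all $z\in V$, $r\geq1$ and $f:V\to\mathbb{R}$.
\end{defn}

We assume (\ref{VG}) and (\ref{PI}) for the rest of this section. The constants below depend only on $d,c_1,c_2,c_3$.

\subsection{A Counting Lemma}

The next estimate will be used twice: at large scales to produce decay, and at one fixed scale to control the nonlinearity.

\begin{lem}\label{lem:Pairs}
	There is a constant $c_4>0$ such that, for all $f\in\ell^1$ and $r\geq1$,
	\[
		S_r(f):=\sum_{\rho(v,v')\leq r}(f_v-f_{v'})^2\leq c_4r^{d+2}\E(f).
	\]
\end{lem}

\begin{proof}
	For $B=B(z,2r)$, conditions (\ref{VG}) and (\ref{PI}) give
	\begin{align*}
		\sum_{v,v'\in B}(f_v-f_{v'})^2&=2|B|\sum_{v\in B}(f_v-f_B)^2\\
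		&\leq2c_2c_3(2r)^{d+2}\sum_{v,v'\in B(z,4r)}w(v,v')(f_v-f_{v'})^2 .
	\end{align*}
	Sum over $z\in V$. A pair with $\rho(v,v')\leq r$ appears on the left for every $z\in B(v,r)$, hence at least $c_1r^d$ times. A pair appears on the right only if $z\in B(v,4r)$, hence at most $c_2(4r)^d$ times. The lemma follows with $c_4=2^{3d+4}c_2^2c_3/c_1$.
\end{proof}

\subsection{Decay from Dissipation}\label{subsec:Decay}

Nash's argument does not require the function to solve any equation. We state it in a form that serves for both the linear and the nonlinear flow.

\begin{lem}\label{lem:Nash}
	There is a constant $C_0>0$ with the following property. If $u\in C^1([0,\infty);\ell^1)$ satisfies
	\[
		\|u(t)\|_1\leq A\qquad\text{and}\qquad\frac{d}{dt}\|u(t)\|_2^2\leq-\E(u(t))
	\]
	for all $t\geq0$, then $\|u(t)\|_2\leq C_0A(1+t)^{-d/4}$ for all $t\geq0$.
\end{lem}

\begin{proof}
	By homogeneity we may take $A=1$. Then $y:=\|u\|_2^2$ is nonincreasing and at most $1$, and it suffices to consider the interval of times on which $y>0$. Expanding the squares in $S_r(u)$ and using Lemma~\ref{lem:Pairs}, we find
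	\[
		c_4r^{d+2}\E(u)\geq S_r(u)\geq2\sum_v|B(v,r)|u_v^2-2\|u\|_1^2\geq2c_1r^dy-2 .
	\]
	Choose $r=(2/(c_1y))^{1/d}\geq1$, which makes the right side equal to $2$. This gives $\E(u)\geq cy^{1+2/d}$ with a constant $c>0$. Thus $\dot y\leq-cy^{1+2/d}$, so the derivative of $y^{-2/d}$ is at least $2c/d$. Since $y(0)\leq1$, we conclude that $y(t)\leq(1+2ct/d)^{-d/2}$.
\end{proof}

The function $u(t)=P_t\one_v$ satisfies $\frac{d}{dt}\|u\|_2^2=-2\E(u)$, so by (\ref{Contraction}) the lemma applies to it with $A=1$. Since $(P_tf)_v=\langle P_t\one_v,f\rangle$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{Smoothing}
	\|P_tf\|_\infty\leq C_0(1+t)^{-d/4}\|f\|_2,\qquad f\in\ell^1,\ t\geq0 .
\end{equation}

\section{The Stability Theorem}\label{sec:Stability}

We return to the oscillators. Our first three hypotheses are Hypotheses 4.1--4.3 of \cite{Bramburger}.

\begin{hyp}\label{hyp:Degree}
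	For some $D$, every set $N(v)$ has between $1$ and $D$ elements.
\end{hyp}

\begin{hyp}\label{hyp:Symmetry}
	Whenever $v'\in N(v)$, we have $H'(a_{vv'})=H'(a_{v'v})\geq0$.
\end{hyp}

Put $w(v,v')=H'(a_{vv'})$ for $v'\in N(v)$, and $w(v,v')=0$ otherwise. This defines a weighted graph $G$ with $m(v)\leq D\sup|H'|$, whose Laplacian $L$ is the linearization of $\F$ at $0$. Two interacting oscillators may have weight zero, and are then not adjacent in $G$. The next hypothesis keeps them a bounded distance apart.

\begin{hyp}\label{hyp:Distance}
	The graph $G$ is connected, and there is an $R\geq1$ such that $\rho(v,v')\leq R$ whenever $v'\in N(v)$.
\end{hyp}

\begin{hyp}\label{hyp:Geometry}
	The graph $G$ satisfies (\ref{VG}), for some $d>0$, and (\ref{PI}).
\end{hyp}

\begin{thm}\label{thm:Stability}
	Under Hypotheses \ref{hyp:Degree}--\ref{hyp:Geometry} there are constants $\varepsilon,C>0$ with the following property. If $\|\psi_0\|_1\leq\varepsilon$, then (\ref{Perturbation}) has a unique solution on $[0,\infty)$ with $\psi(0)=\psi_0$. For all $t\geq0$ this solution lies in every $\ell^p$, $1\leq p\leq\infty$, and
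	\begin{subequations}
	\begin{align}
		\|\psi(t)\|_1&\leq C\|\psi_0\|_1,\label{Bound1}\\
		\|\psi(t)\|_2&\leq C(1+t)^{-d/4}\|\psi_0\|_1,\label{Bound2}\\
		\|\psi(t)\|_\infty&\leq C(1+t)^{-d/2}\|\psi_0\|_1.\label{BoundInf}
	\end{align}
	\end{subequations}
\end{thm}

The inequality $\|f\|_p\leq\|f\|_1^{1/p}\|f\|_\infty^{1-1/p}$ takes care of the remaining exponents.

\begin{cor}
	In the setting of Theorem~\ref{thm:Stability}, for all $1\leq p\leq\infty$ and $t\geq0$,
	\[
		\|\psi(t)\|_p\leq C(1+t)^{-\frac d2(1-\frac1p)}\|\psi_0\|_1 .
	\]
\end{cor}

\begin{rmk}\label{rmk:Comparison}
	Hypothesis 4.4 of \cite{Bramburger} implies ours. It asks for volume growth of order $d\geq2$, a Poincar\'e inequality and a local ellipticity condition $\Delta$, with each vertex weighted by its measure $m(v)$. These conditions are imposed on $G$ if $m$ is constant, and otherwise on the graph obtained from $G$ by adding loops that make the measure constant. In both cases all vertices have the same measure $\mu>0$, so the volume of $B$ is $\mu|B|$ and weighted means are arithmetic means. Loops change neither $\rho$ nor the right side of (\ref{PI}). Dividing by $\mu$, and decreasing $c_1$ if necessary, gives (\ref{VG}) and (\ref{PI}). We make no use of $\Delta$ or of $d\geq2$.
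\end{rmk}

\begin{rmk}\label{rmk:Smoothness}
	In \cite{Bramburger} the function $H$ is called twice differentiable, and this is used in the sense $H\in C^2(\mathbb{R})$; see the proof of Lemma 5.1 there. A periodic $C^2$ function has a bounded second derivative, so Theorem~\ref{thm:Stability} contains \cite[Theorem 4.5]{Bramburger} in full. We show in Section~\ref{sec:Discussion} that the conclusion is false if $H''$ is only assumed to exist at each point.
\end{rmk}

\section{Proof of Theorem~\ref{thm:Stability}}\label{sec:Proof}

Section~\ref{sec:Perturbation} provides the unique global solution $\psi\in C^1([0,\infty);\ell^1)$, and $\ell^1\subseteq\ell^p$ for all $p\geq1$. It remains to prove the three bounds.

Write $\F=L+\G$. By Taylor's theorem, Hypothesis~\ref{hyp:Distance} and Lemma~\ref{lem:Pairs} with $r=R$, there is a constant $K>0$ such that, for all $f\in\ell^1$,
\begin{equation}\label{Remainder}
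	\|\G(f)\|_1\leq\frac{\sup|H''|}{2}\sum_v\sum_{v'\in N(v)}(f_{v'}-f_v)^2\leq\frac{\sup|H''|}{2}S_R(f)\leq K\E(f).
\end{equation}
Set $\varepsilon=1/(4K)$ and let $\|\psi_0\|_1\leq\varepsilon$.

\medskip
\noindent\emph{The energy inequality.} From (\ref{Remainder}) and $\|\psi\|_\infty\leq\|\psi\|_2$ we get
\[
	\frac{d}{dt}\|\psi\|_2^2=-2\E(\psi)+2\langle\psi,\G(\psi)\rangle\leq-2\big(1-K\|\psi\|_2\big)\E(\psi).
\]
The norm $\|\psi\|_2$ is at most $\varepsilon$ initially, and it cannot increase while it is at most $2\varepsilon$. It therefore never reaches $2\varepsilon$, and so
\begin{equation}\label{Energy}
	\frac{d}{dt}\|\psi\|_2^2\leq-\E(\psi)\qquad\text{for all }t\geq0 .
\end{equation}

\medskip
\noindent\emph{Comparison with the linear flow.} Let $0\leq s\leq t$. Variation of constants, followed by (\ref{Contraction}), (\ref{Remainder}) and (\ref{Energy}), gives
\begin{align*}
	\|\psi(t)-P_{t-s}\psi(s)\|_1&=\Big\|\int_s^tP_{t-\tau}\G(\psi(\tau))\,d\tau\Big\|_1\\
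	&\leq K\int_s^t\E(\psi(\tau))\,d\tau\leq K\|\psi(s)\|_2^2 .
\end{align*}
This is the estimate (\ref{Key}).

\medskip
\noindent\emph{The three bounds.} Taking $s=0$ in (\ref{Key}) and using (\ref{Contraction}), we obtain (\ref{Bound1}):
\[
	\|\psi(t)\|_1\leq\|\psi_0\|_1+K\|\psi_0\|_2^2\leq2\|\psi_0\|_1 .
\]
By this bound and (\ref{Energy}), Lemma~\ref{lem:Nash} applies to $\psi$ with $A=2\|\psi_0\|_1$, and it gives (\ref{Bound2}):
\[
	\|\psi(t)\|_2\leq2C_0(1+t)^{-d/4}\|\psi_0\|_1 .
\]
Finally, take $s=t/2$ in (\ref{Key}). By (\ref{Smoothing}) and the bound just proved,
\begin{align*}
	\|\psi(t)\|_\infty&\leq C_0(1+t/2)^{-d/4}\|\psi(t/2)\|_2+K\|\psi(t/2)\|_2^2\\
	&\leq C_0^2\big(2+4K\|\psi_0\|_1\big)(1+t/2)^{-d/2}\|\psi_0\|_1 .
\end{align*}
Since $4K\|\psi_0\|_1\leq1$ and $1+t/2\geq(1+t)/2$, this proves (\ref{BoundInf}) and the theorem. \qed

\section{Applications}\label{sec:Applications}

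By Remark~\ref{rmk:Comparison}, the theorem covers the synchronous, rotating wave and doubly periodic solutions on $\mathbb{Z}^2$ that are studied in \cite[Section 6]{Bramburger}. It also applies to the chains
\begin{equation}\label{Chain}
	\dot\theta_i=\omega+\sum_{0<|j-i|\leq n}\sin(\theta_j-\theta_i),\qquad i\in\mathbb{Z}.
\end{equation}
The nonlinear stability of their synchronous state is left open in \cite[Section 7]{Bramburger}. It is the case $q=0$ of the following result.

\begin{cor}
	Let $n\geq1$ and $n|q|<\pi/2$. The conclusions of Theorem~\ref{thm:Stability} hold with $d=1$ for the solution $\theta_i(t)=\omega t+qi$ of (\ref{Chain}).
\end{cor}

\begin{proof}
	This is a solution because the sine is odd. The weights $w(i,j)=\cos(q(j-i))$ for $0<|j-i|\leq n$ are symmetric and positive, so Hypotheses \ref{hyp:Degree}--\ref{hyp:Distance} hold with $R=1$. A ball $B$ of radius $r$ is an interval of $2n\lfloor r\rfloor+1$ integers, which gives (\ref{VG}) with $d=1$. For $j\in B$ we have $|f_j-f_B|\leq\sum_{k,k+1\in B}|f_{k+1}-f_k|$, and hence
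	\[
		\sum_{j\in B}(f_j-f_B)^2\leq|B|^2\sum_{k,k+1\in B}(f_{k+1}-f_k)^2 .
	\]
	As $w(k,k+1)=\cos q>0$, this gives (\ref{PI}).
\end{proof}

\section{Discussion}\label{sec:Discussion}

We close with three comments on the hypotheses, none of which is needed for the proof above. First, smallness in $\ell^1$ was used only in the last line of Section~\ref{sec:Proof}. The bounds (\ref{Bound1}) and (\ref{Bound2}) hold for every $\psi_0\in\ell^1$ with $\|\psi_0\|_2\leq\varepsilon$, and so does (\ref{BoundInf}) with a constant proportional to $1+\|\psi_0\|_1$.

Second, the symmetry in Hypothesis~\ref{hyp:Symmetry} is essential to our method. It underlies the identity $\langle f,Lf\rangle=-\E(f)$ as well as (\ref{Contraction}) and (\ref{Smoothing}). We make no claim about the directed graphs considered in \cite{Directed}.

Third, the bound on $H''$ cannot simply be dropped. This justifies the reading of ``twice differentiable'' in Remark~\ref{rmk:Smoothness}.

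\begin{prop}
	There are a $2\pi$-periodic function $H$, twice differentiable at every point, and a phase-locked solution of a nearest-neighbour system (\ref{Phase}) on $\mathbb{Z}^2$ with all edge weights equal to $1$, such that $t\|\psi(t)\|_\infty$ is unbounded for some initial data of arbitrarily small $\ell^1$ norm.
\end{prop}

\begin{proof}
	For $n\geq1$ let $a_n=2^{-n}$ and $h_n=a_n/10$. Numbers $\eta_n,R_n>0$, depending only on $n$, will be fixed below. Take smooth even functions $g_n$, supported in $[-a_n/4,a_n/4]$, with
	\[
		g_n(0)=0,\qquad|g_n'|\leq a_n^2,\qquad g_n(x)\geq a_n^2|x|-\eta_n\quad\text{for }|x|\leq h_n .
	\]
	Put $H(x)=x+\sum_ng_n(|x|-a_n)$ on $[-1,1]$. Extend $H$ periodically, smoothly away from $2\pi\mathbb{Z}$, with $|H|\leq2$. The summands have disjoint supports, so $H(x)=x+O(|x|^3)$ and $H'(x)=1+O(x^2)$. Thus $H$ is twice differentiable at $0$ as well.

	Choose disjoint balls $B_n=B(z_n,R_n)$ in $\mathbb{Z}^2$. Let $\bar\theta_v=a_n$ at the sites of $B_n$ with odd coordinate sum, and $\bar\theta_v=0$ at all other sites. This state is phase-locked for $\omega_v=\Omega-\sum_{v'\in N(v)}H(a_{vv'})$. Every lag $a_{vv'}$ between neighbours is $0$ or some $\pm a_n$, so every weight is $1$.

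	The flow of (\ref{Perturbation}) preserves the order of data with values in $[0,1/2]$. To see this, temporarily replace $H(x)$ by $x$ outside $[-1,1]$, so that $H$ is increasing. The difference of two solutions then solves a linear system whose coefficients are bounded and are nonnegative off the diagonal, and such a system preserves nonnegativity. Constants are equilibria, so solutions starting in $[0,1/2]$ stay there and are unaffected by the replacement.

	Let $\phi$ be the solution starting from $h_n\one_{z_n}$, so that $0\leq\phi\leq h_n$. Put $\beta_v=\exp(-a_n^2\rho(v,z_n))$ and $t_n=n\|\beta\|_1/h_n$. Neighbours satisfy $|\beta_v-\beta_{v'}|\leq a_n^2(\beta_v+\beta_{v'})$. Hence an edge $\{v,v'\}$ inside $B_n$, with $x=\phi_{v'}-\phi_v$, contributes
	\[
		(\beta_v-\beta_{v'})x+(\beta_v+\beta_{v'})g_n(x)\geq-\eta_n(\beta_v+\beta_{v'})
	\]
	to $\frac{d}{dt}\langle\beta,\phi\rangle$. Any other edge contributes at least $-4(\beta_v+\beta_{v'})$. Since $\beta$ is summable, we can fix $\eta_n$ so small and $R_n$ so large that the total is at least $-h_n/(2t_n)$. Then
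	\[
		\|\beta\|_1\|\phi(t_n)\|_\infty\geq\langle\beta,\phi(t_n)\rangle\geq h_n/2,
	\]
	so that $t_n\|\phi(t_n)\|_\infty\geq n/2$. By order preservation, the solution with $\psi_0=\sum_{n\geq n_0}h_n\one_{z_n}$ satisfies $t_n\|\psi(t_n)\|_\infty\geq n/2$ for every $n\geq n_0$. Its initial $\ell^1$ norm tends to $0$ as $n_0\to\infty$.
\end{proof}

\end{document}
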